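# Gradient estimates for harmonic functions of Lévy operators: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzywny, Jakubowski and Żurek proved the estimate $|\nabla f|\le Cf/(\delta\wedge1)$ for nonnegative harmonic functions of symmetric Lévy operators of order $\alpha>1$ whose kernel is comparable to a doubling, radial, nonincreasing function. We remove symmetry, doubling, and the global scaling assumed in dimension one. We also bound the Hölder seminorm of $\nabla f$ and show that the remaining order condition is necessary for rough kernels. We then drop all scaling assumptions and characterize the gradient estimate for all subordinate Brownian motions and all isotropic unimodal Lévy processes that are not compound Poisson. A main step is a necessary and sufficient condition for the scale-invariant Harnack inequality, which answers a question of Malmquist and Murugan.

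## 1. Introduction

### 1.1 Setting

Let $X$ be a Lévy process in $\mathbb R^d$, $d\ge1$, with generator
$$Lu(x)=\operatorname{tr}(A\nabla^2u(x))+b\cdot\nabla u(x)+\int\big(u(x+z)-u(x)-1_{|z|<1}z\cdot\nabla u(x)\big)\nu(z)\,dz .$$
We assume
$$aI\le A\le\Lambda aI,\qquad g(|z|)\le\nu(z)\le\Lambda g(|z|).\tag{A1}$$
Here $a\ge0$, the function $g:(0,\infty)\to[0,\infty)$ is nonincreasing and right-continuous, and $(a,g)\ne(0,0)$. We call $X$ *isotropic unimodal* if $A=aI$, $b=0$ and $\nu(z)=g(|z|)$. Put
$$K(r)=\frac a{r^2}+\int_{|z|<r}\frac{|z|^2}{r^2}g(|z|)\,dz,\qquad h(r)=K(r)+\int_{|z|\ge r}g(|z|)\,dz,\qquad \kappa(r)=\frac{K(r)}{h(r)}\in(0,1].$$
The condition $h(0+)=\infty$ means that $a>0$ or $\int\nu=\infty$.

Fix $r_0\in\{1,\infty\}$, according to whether small scales or all scales are considered. We also assume
$$|b_r|\le\Lambda rK(r)\quad(0<r<r_0),\qquad b_r:=b+\int z(1_{|z|<r}-1_{|z|<1})\nu(z)\,dz.\tag{A2}$$
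This is trivial for symmetric processes.

A Borel function $f$ on $\mathbb R^d$, bounded or finite and nonnegative, is *harmonic* in an open set $D$ if $f(x)=E^xf(X_{\tau_V})$ for all open $V\Subset D$ and $x\in V$. Here $\tau_V=\inf\{t\ge0:X_t\notin V\}$. In the setting of [GJZ], distributional solutions of $Lf=0$ are harmonic in this sense [GJZ, Appendix]. We study two properties.

**(GE)** There is $C$ such that every $f\ge0$ harmonic in an open set $D$ belongs to $C^1(D)$ and satisfies
$$|\nabla f(x)|\le \frac{Cf(x)}{\operatorname{dist}(x,D^c)\wedge r_0},\qquad x\in D.$$

**(HI)** There is $C$ such that $\sup_{B(x,r/2)}f\le C\inf_{B(x,r/2)}f$ whenever $r<r_0$ and $f\ge0$ is harmonic in $B(x,r)$.

By Grönwall's lemma, (GE) implies (HI). The lower scaling condition of order $\alpha>0$ is
$$h(r/\lambda)\ge c\lambda^\alpha h(r)\qquad(\lambda\ge1,\ r<r_0).\tag{L$_\alpha$}$$
By (2.1) below, it is equivalent to weak lower scaling of the real part of the characteristic exponent.

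### 1.2 Best previous results

Bogdan, Kulczycki and Nowak [BKN] proved (GE) for isotropic stable processes. The strongest general results I know are the following two, stated for $r_0=1$.

* **Kulczycki and Ryznar [KR, Theorem 1.1].** (GE) holds for pure-jump isotropic unimodal $X$ with $\int\nu=\infty$ under these assumptions: $g$ is absolutely continuous, $-g'(t)/t$ is nonincreasing, $g(t)\le Cg(2t)$ for $t\le1$, $g(t)\le Cg(t+1)$ for $t\ge1$, and (HI) holds. They also construct a nondifferentiable harmonic function for a process of order less than $1/2$.
* **Grzywny, Jakubowski and Żurek [GJZ, Theorem 1.1].** (GE) holds for symmetric pure-jump $X$ satisfying (A1), provided $g(t)\le Cg(2t)$ for $t\le1$ and (L$_\alpha$) holds with $\alpha>1$. For $d=1$, scaling is required at all scales.

Sufficient conditions for (HI) appear in [KM], [G] and [GK]. In particular, (L$_\alpha$) suffices for isotropic unimodal processes when $d\ge3$ [G]. Counterexamples appear in [GK], [MM] and [M]. Malmquist and Murugan [MM] ask for a necessary and sufficient condition for subordinate Brownian motions.

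Malmquist [M] proves (HI) for pure-jump isotropic unimodal processes under two assumptions. The first is $g(t)\le Cg(2t)$ for all $t>0$. The second is that, along a roughly geometric sequence of scales, either $K\ge c(h-K)$ or $K\le C(r^dg)^\varepsilon(h-K)^{1-\varepsilon}$. He leaves the full characterization open.

### 1.3 New results

For $\beta\in[0,1]$, consider the regularity condition
$$|\nu(z)-\nu(z')|\le C\Big(\frac{|z-z'|}s\Big)^\beta g(|z|-2s)\qquad(|z-z'|\le s\le|z|/3,\ s<r_0).\tag{R$_\beta$}$$
For $\beta=0$ it follows from (A1). Conditions (A1) and (A2) are assumed throughout.

**Theorem 1.**

**(a)** If (L$_\alpha$) and (R$_\beta$) hold with $\alpha+\beta>1$, then (GE) holds.

**(b)** In particular, (L$_\alpha$) with $\alpha>1$ implies (GE). If $r_0=1$, condition (A2) is then automatic after enlarging $\Lambda$. Moreover, for $0<\gamma<\alpha-1$, $30s<r_0$, and $f\ge0$ harmonic in $B(x,30s)$,
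$$|\nabla f(y)-\nabla f(y')|\le C_\gamma\, f(x)\,s^{-1-\gamma}|y-y'|^\gamma,\qquad y,y'\in B(x,s).$$

**(c)** Both thresholds are sharp. Let $r_0=1$.

1. If $X$ is isotropic unimodal, $h(0+)=\infty$, and $g$ has a discontinuity, then (GE) holds if and only if (L$_\alpha$) holds for some $\alpha>1$.
2. If $h(0+)=\infty$, then (GE) holds for all processes satisfying (A1) and (A2) with the given $(a,g)$ and any $\Lambda$ if and only if (L$_\alpha$) holds for some $\alpha>1$.
3. If $\alpha>0$, $\beta\ge0$ and $\alpha+\beta\le1$, then (L$_\alpha$) and (R$_\beta$) do not imply (GE).

Part (b) contains the theorem of [GJZ]. It needs no doubling, no symmetry and no extra assumption for $d=1$, and it allows a drift and a Gaussian part. For example, it covers the non-doubling profile $g=\sum_nn^{-2}\rho_n^{-d-2}1_{(0,\rho_n)}$ with $\rho_n=2^{-n^2}$, for which $h(r)\asymp r^{-2}(\log\frac1r)^{-1/2}$ near $0$. By part (c), the truncated $\alpha$-stable process satisfies (GE) exactly when $\alpha>1$.

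The next two theorems assume no scaling. They use the following condition.

**(H)** There is $N\ge1$ such that, for every $r<r_0$ with $\kappa(r)\le1/N$,
$$g(R)\le Ng(R+r)\quad\text{for all }R\ge r,\tag{H1}$$
$$r^dg(r)\ge e^{-N/\kappa(r)}h(r).\tag{H2}$$

**Theorem 2.** (HI) holds if and only if (H) holds.

Thus (HI) depends only on $(a,g)$, and is stable under bounded perturbations within our class. Condition (H2) is a close relative of Malmquist's dichotomy. What is new is the necessity, the exact condition (H1) in place of doubling, and the removal of isotropy and symmetry.

Now let $X$ be isotropic unimodal with exponent $\psi$ and $h(0+)=\infty$. Let $\mu=-dg$, so that $g(t)=\mu((t,\infty))$. Let $k_r:\mathbb R\to[0,\infty]$ be the probability density with Fourier transform
$$\widehat k_r(\xi)=\frac{h(r)}{h(r)+\psi(\xi e_1)} .$$
We take the even version that is nonincreasing and right-continuous on $[0,\infty)$; see Section 6. Consider the condition
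$$\int_{|t-R|<r}k_r(t-R)\,\mu(dt)\le\frac Cr\,g(R-5r)\qquad(r<r_0,\ R\ge6r).\tag{W}$$

**Theorem 3.**

**(a)** Under (R$_1$), (GE) holds if and only if (H) holds. This applies whenever $\nu=g(|\cdot|)$ with $g$ absolutely continuous and $-g'(t)/t$ nonincreasing. In particular, it applies to every subordinate Brownian motion.

**(b)** An isotropic unimodal process with $h(0+)=\infty$ satisfies (GE) if and only if (H) and (W) hold.

Part (a) removes both growth conditions on $g$ from the theorem of [KR] and replaces the assumed Harnack inequality by an explicit criterion. I do not characterize (GE) for an individual kernel that is neither unimodal nor covered by Theorems 1 and 3(a).

**Sources of ideas.** Splitting off a compound Poisson process is Meyer's construction. Malmquist [M] uses such splittings, including one with a flattened kernel, and distinguishes scales by the size of $K/h$. Gradient bounds through an independent summand appear in [SSW]. Lemma 1(c) uses monotonicity of $g$ in the spirit of [GJZ, Section 3]. Lemma 4 is related to [GK, Theorem 1.5]. Exit probabilities are used to disprove (HI) in [BC], [GK] and [MM].

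## 2. Preliminaries

Constants $c,C$ depend only on $d$, $\Lambda$ and the constants in the hypotheses in force. Write $B_r=B(0,r)$ and
$$P_Vu(x)=E^xu(X_{\tau_V}),\qquad G_VF(x)=E^x\!\int_0^{\tau_V}\!F(X_t)\,dt,\qquad U_q=\int_0^\infty e^{-qt}e^{tL}\,dt.$$

We use the compensation (Ikeda–Watanabe) formula and the following known facts.

* Call a measure *unimodal* if it is an atom at $0$ plus a radial nonincreasing density. The laws of an isotropic unimodal process started at $0$ are unimodal [Wa]. Unimodality is preserved by convolution, by restriction to centred balls and by decreasing limits.
* For the isotropic unimodal process with data $(a,g)$ and exponent $\psi_0$,
$$\psi_0(\xi)\asymp h(1/|\xi|),\qquad \sup_xE^x\tau_{B_r}\le C/h(r).\tag{2.1}$$
See [G, Lemma 4 and Proposition 1], [P] and [GK, Section 2].
* Esseen's inequality: $P(|V|\le1)\le C\int_{-1}^1|Ee^{i\xi V}|\,d\xi$ for every real random variable $V$.

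From the definitions, for $\lambda\ge1$,
$$h(\lambda r)\le h(r)\le\lambda^2h(\lambda r),\qquad \lambda^{-2}K(r)\le K(\lambda r)\le\lambda^dK(r),\qquad r^dg(r)\le CK(r).$$
In particular, $\kappa(r/2)\le4\kappa(r)$ and $\kappa(\lambda r)\le\lambda^{d+2}\kappa(r)$. We use these bounds without comment.

For a radial nonincreasing function $p$, let $p^{[s]}(y)=p(|y|\vee s)$. If $m=\int p^{[s]}<\infty$, then $p^{[s]}$ is a mixture of indicators of centred balls of radius at least $s$. Hence
$$p^{[s]}\le Cms^{-d},\qquad \|p^{[s]}(\cdot+e)-p^{[s]}\|_1\le Cm\frac{|e|}s,\qquad \int_{\mathbb R^{d-1}}p^{[s]}(t,y')\,dy'\le \frac{Cm}s.\tag{2.2}$$

**The equation.** For bounded Borel $u$ and $F$, we write $-Lu=F$ in $D$ if
$$u(x)=E^x\Big[u(X_T)+\int_0^TF(X_t)\,dt\Big]$$
for all open $V\Subset D$, $x\in V$ and stopping times $T\le\tau_V$. The filtration may include independent summands of $X$. This relation is linear and translation invariant. By the strong Markov property:

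* bounded harmonic functions satisfy it with $F=0$;
* $-LG_VF=F$ in $V$, for bounded $V$;
* $-LU_qF=F-qU_qF$ in $\mathbb R^d$.

We call $u$ *superharmonic* if it satisfies the relation with some $F\ge0$.

**Splitting at scale $s<r_0$.** Define
$$\nu_s(z)=\nu(z)\min\{1,(|z|/s-4)_+\},\qquad \ell=\int\nu_s,\qquad g_s(z)=g\big((|z|-2s)\vee s\big),$$
$$J_su(x)=\int u(x+z)\nu_s(z)\,dz,\qquad T_su(x)=\int u(x+z)g_s(z)\,dz.$$
Then $h(s)-CK(s)\le\ell\le\Lambda h(s)$. Also $J_sf(y)\le\Lambda T_sf(x)$ for $f\ge0$ and $|y-x|\le s$.

Under $P^x$, write $X=x+X'+X''$ and $X'=Y+Z$, where $X'',Y,Z$ are independent Lévy processes started at $0$:

* $X''$ is compound Poisson with jump density $\nu_s$, and $\sigma$ is its first jump time;
* $Y$ is isotropic unimodal with data $(a,g1_{(0,s)})$.

The processes $X',Y,Z$ have jumps of size at most $5s$. At time $1$ their variances are at most $Cs^2K(s)$. The process $Y$ is centred, and $X'_1$ and $Z_1$ have mean $b_s+\int_{|z|\ge s}z(\nu-\nu_s)\,dz$. By (A2), this mean has size at most $CsK(s)$. Doob's inequality gives
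$$P\Big(\sup_{v\le t}|V_v|\ge\lambda s\Big)\le C\lambda^{-2}\big(tK(s)+t^2K(s)^2\big),\qquad V\in\{X',Y,Z\}.\tag{2.3}$$
Together with $P(\sigma\le t)\le\ell t$, this yields
$$P^x(\tau_{B(x,s)}\le t)\le Cth(s),\qquad E^x\tau_{B(x,s)}\ge c/h(s).\tag{2.4}$$

Suppose $-Lu=F$ near $\overline B(x,\rho)$. Let $\tau'=\inf\{v:|X'_v|\ge\rho\}$ and $t\in(0,\infty]$. Stop at $t\wedge\tau'\wedge\sigma$ and apply the compensation formula to the jump at $\sigma$. This gives
$$u(x)=E\big[e^{-\ell(t\wedge\tau')}u(x+X'_{t\wedge\tau'})\big]+E^x\!\int_0^{t\wedge\tau'\wedge\sigma}(F+J_su)(X_v)\,dv.\tag{2.5}$$

## 3. Estimates at a single scale

In this section $s<r_0$, and $f$ is bounded and nonnegative on $\mathbb R^d$.

**Lemma 1.**

(a) If $f$ is superharmonic near $\overline B(x,s)$, then
$$f(x)\ge\frac c{h(s)}\int f(x+z)\,g(|z|+s)\,dz.$$

(b) There is $M_*=M_*(d,\Lambda)$ such that, if $f$ is superharmonic near $\overline B(x,M_*s)$, then
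$$f(x)\ge ce^{-C/\kappa(s)}s^{-d}\int_{B(x,s)}f.$$

(c) If $f$ is harmonic in $B(x,7s)$, then $T_sf(x)\le Ch(s)s^{-d}\int_{B(x,5s)}f$.

*Proof.* (a) Split off from $X$ a compound Poisson process with jump density $g^{[s]}\le\nu$. Its rate is at most $Ch(s)$. Let $\sigma_0$ be its first jump time and $T=\sigma_0\wedge\tau_{B(x,s)}$. By (2.4), $P^x(T\le t)\le Cth(s)$, so $E^xT\ge c/h(s)$. By compensation,
$$f(x)\ge E^x[f(X_T);T=\sigma_0]=E^x\!\int_0^T\!\!\int f(w)\,g(|w-X_t|\vee s)\,dw\,dt.$$
For $t<T$ we have $|w-X_t|\vee s\le|w-x|+s$, and (a) follows.

(b) Let $t=1/K(s)$. By (2.3), choose $M_1$ with $P(\sup_{v\le t}|Z_v|<M_1s)\ge1/2$. For $V=Y_t\cdot e_1/s$ and $\xi>0$,
$$\log Ee^{\xi V}=t\Big(\frac{a\xi^2}{s^2}+\int_{B_s}\big(\cosh(\xi z_1/s)-1\big)g(|z|)\,dz\Big)\in\Big[\frac{\xi^2}{2d},\,e^\xi\Big].$$
The Paley–Zygmund inequality gives $P\big(e^{\xi V}\ge\frac12e^{\xi^2/(2d)}\big)\ge\frac14\exp(-e^{2\xi})$. Taking $\xi$ large, we get
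$$P(|Y_t|\ge(M_1+1)s)\ge p_0(d,\Lambda)>0.$$
By (2.3), choose $M_2$ with $P(\sup_{v\le t}|Y_v|>M_2s)\le p_0/2$.

The measure $P(Y_t\in dy,\ \sup_{v\le t}|Y_v|\le M_2s)$ is unimodal. Indeed, it is the decreasing limit of the measures obtained by imposing the constraint only at the times $j2^{-n}t$, and each of those arises by repeated convolution and restriction to a ball. It has mass at least $p_0/2$ in $\overline B_{M_2s}\setminus B_{(M_1+1)s}$. Its density is therefore at least $cs^{-d}$ on $B_{(M_1+1)s}$.

Put $M_*=M_1+M_2$ and stop at $t\wedge\tau_{B(x,M_*s)}$. Keep only the event on which $\sigma>t$ and the constraints on $Y$ and $Z$ hold. By independence,
$$f(x)\ge ce^{-\ell t}s^{-d}\inf_{|z|<M_1s}\int_{B(x+z,(M_1+1)s)}f\ \ge\ ce^{-\Lambda/\kappa(s)}s^{-d}\int_{B(x,s)}f.$$

(c) Take $x=0$. The part $|z|<5s$ of $T_sf(0)$ is at most $g(s)\int_{B_{5s}}f$, which has the required size. If $|z|\ge5s$, then $|z-y|+s\le|z|-2s$ for all $y$ in the ball $B(4sz/|z|,s)\subset B_{5s}$. Hence
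$$g_s(z)\le Cs^{-d}\int_{B_{5s}}g(|z-y|+s)\,dy.$$
Multiply by $f(z)$, integrate, and apply (a) at each $y\in B_{5s}$. ∎

Fix $\theta=2^{-d-1}$.

**Lemma 2.**

(a) There is $\kappa_0>0$ such that, if $\kappa(s)\le\kappa_0$ and $f$ is harmonic near $\overline B(x,s)$, then
$$f(x)\le C\kappa(s)\sup_{\overline B(x,6s)}f+\frac C{h(s)}T_sf(x).$$

(b) There is $M=M(d,\Lambda)\ge7$ with the following property. For each $s$ there is a function $\omega$, vanishing outside $B_{2Ms}$, with $0\le\omega\le Cs^{-d}$ and $\|\omega(\cdot+e)-\omega\|_1\le C|e|/s$, such that
$$|u(x)|\le\theta\sup_{B(x,2Ms)}|u|+\Big|\int\omega(y)u(x+y)\,dy\Big|+\frac C{h(s)}\sup_{B(x,Ms)}|F+J_su|$$
whenever $-Lu=F$ near $\overline B(x,Ms)$.

*Proof.* (a) For small $\kappa_0$ we have $\ell\ge h(s)/2$. Use (2.5) with $\rho=s$ and $t=\infty$. We have $|X'_{\tau'}|\le6s$. By (2.3) and the independence of $\sigma$,
$$Ee^{-\ell\tau'}=P(\tau'\le\sigma)\le C\big(K(s)/\ell+K(s)^2/\ell^2\big)\le C\kappa(s).$$
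The integral in (2.5) is at most $\ell^{-1}\Lambda T_sf(x)$.

(b) Let $t=n/K(s)$. The exponent of $Y$ at $\xi e_1/s$ is at least $cK(s)\xi^2$ for $|\xi|\le1$. Esseen's inequality gives $P(|Y_t|\le s)\le Cn^{-1/2}$. Fix $n$ so that this is at most $\theta/2$. Then use (2.3) to fix $M\ge7$ such that $P(\tau'\le t)\le\theta/4$ for $\rho=Ms$.

Let $p$ be the density part of the law of $Y_t$. That law equals $p^{[s]}dy$ plus a positive measure of mass at most $\theta/2$. So the law of $X'_t$ equals $\omega_1dy$ plus such a measure, where $\omega_1=p^{[s]}*\operatorname{Law}(Z_t)$.

Let $0\le\chi\le1$ be $1/s$-Lipschitz, equal to $1$ on $B_{Ms}$ and to $0$ outside $B_{2Ms}$. Put $\omega=e^{-\ell t}\chi\omega_1$. The bounds on $\omega$ follow from (2.2).

Since $|X'_{t\wedge\tau'}|<2Ms$, the first term in (2.5) differs from $e^{-\ell t}E[\chi(X'_t)u(x+X'_t)]$ by at most $2P(\tau'\le t)\sup_{B(x,2Ms)}|u|$. The latter expression differs from $\int\omega(y)u(x+y)\,dy$ by at most $\frac\theta2\sup_{B(x,2Ms)}|u|$. For the second term in (2.5), use $E(t\wedge\sigma)\le\min(n/K(s),1/\ell)\le C/h(s)$. ∎

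**Lemma 3.** Let $u$ be bounded on $B(x_0,r)$. Put $\delta(x)=r-|x-x_0|$ and let $1\le p\le d$. Suppose that
$$|u(x)|\le\theta\sup_{B(x,\delta(x)/2)}|u|+m\,\delta(x)^{-p}\qquad\text{on }B(x_0,r).$$
Then $|u(x_0)|\le2mr^{-p}$.

*Proof.* The finite number $S=\sup\delta^p|u|$ satisfies $S\le2^p\theta S+m\le S/2+m$. ∎

**Lemma 4.** If $r<r_0$ and $f$ is harmonic in $B(x_0,r)$, then $f(x_0)\le Cr^{-d}\int_{B(x_0,r)}f$.

*Proof.* At $x\in B(x_0,r)$, apply Lemma 2(b) with $u=f$, $F=0$ and $s=\delta(x)/(4M)$. By the bound on $\omega$ and Lemma 1(c), the last two terms are at most $C\delta(x)^{-d}\int_{B(x_0,r)}f$. Now apply Lemma 3. ∎

## 4. Proof of Theorem 2

### 4.1 (H) implies (HI)

It suffices to treat bounded $f$, because on a ball $B\Subset D$ a harmonic $f\ge0$ is the increasing limit of the bounded harmonic functions $P_B(f\wedge n)$. By chaining, it then suffices to prove
$$f(x)\le Cf(y)\quad\text{if }|x-y|\le r/2,\ r<r_0,\ \text{and }f\text{ is harmonic in }B(x,(M_*+12)r).\tag{4.1}$$

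Let $Q(s)$ be the least constant such that $f(x)\le Q(s)T_sf(x)/h(s)$ for all $x$ and all bounded $f\ge0$ harmonic in $B(x,12s)$. Since $g_s=g(s)$ on $B_s$, Lemma 4 gives
$$Q(s)\le\frac{Ch(s)}{s^dg(s)}\qquad\text{if }g(s)>0.\tag{4.2}$$

Suppose $\kappa(s)\le\min(\kappa_0,1/(4N))$. Then (H1) and (H2) hold at the scales $s$ and $s/2$. Let $|y-x|\le6s$ and $w\in\mathbb R^d$. The number $R=(|w-y|-s)\vee(s/2)$ satisfies $(|w-x|-2s)\vee s\le R+5s$. Ten applications of (H1) at scale $s/2$ therefore give
$$T_{s/2}f(y)\le N^{10}T_sf(x).$$
If $f$ is harmonic in $B(x,12s)$, it is harmonic in $B(y,6s)$. Hence $f(y)\le N^{10}Q(s/2)T_sf(x)/h(s)$. Lemma 2(a) now yields
$$Q(s)\le C_1+C_1N^{10}\kappa(s)Q(s/2).$$
Fix $\varepsilon\le\min(\kappa_0,1/(4N))$ with $C_1N^{10}\varepsilon\le2^{-d-3}$. Then
$$Q(s)\le C_1+2^{-d-3}Q(s/2)\qquad\text{whenever }\kappa(s)\le\varepsilon.\tag{4.3}$$

*Case $\kappa(r)>\varepsilon$.* Lemmas 4 and 1(b) give
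$$f(x)\le Cr^{-d}\int_{B(x,r/2)}f\le Cr^{-d}\int_{B(y,r)}f\le Ce^{C/\varepsilon}f(y).$$

*Case $\kappa(r)\le\varepsilon$.* Here $g(r)>0$ by (H2). We first show that $Q(r)\le C$.

Suppose there is a first $n$ with $\kappa(2^{-n}r)>\varepsilon$. Then $\kappa(2^{-n}r)\le4\varepsilon\le1/N$, so (H2) and (4.2) give $Q(2^{-n}r)\le Ce^{N/\varepsilon}$. Iterating (4.3) gives $Q(r)\le2C_1+Ce^{N/\varepsilon}$.

If there is no such $n$, then (4.3) and (4.2) give, for every $j$,
$$Q(r)\le2C_1+2^{-j(d+3)}\cdot C\,2^{j(d+2)}\frac{h(r)}{r^dg(r)}.$$
Letting $j\to\infty$ gives $Q(r)\le2C_1$.

Finally, $|w-y|+r\le\big((|w-x|-2r)\vee r\big)+4r$. By Lemma 1(a) and (H1),
$$f(y)\ge cN^{-4}\,T_rf(x)/h(r)\ge cf(x).$$
This proves (4.1).

### 4.2 (HI) implies (H)

Let $8s<r_0$, and let $\kappa(s)$ be smaller than a constant, which we decrease finitely many times. Write $h=h(s)$ and $\kappa=\kappa(s)$. Any jump of size at least $2(M_*+20)s$ leaves the ball $B=B_{(M_*+20)s}$. Such jumps occur at rate at least $h-CK(s)\ge h/2$. Hence
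$$\tau_B\le\sigma_*,\qquad E\sigma_*\le2/h,\tag{4.4}$$
where $\sigma_*$, the time of the first such jump, does not depend on the starting point.

**Step 1: doubling at scale $s$, and (H2).** Let $\rho=s/10$ and $f=G_B1_{B_\rho}$. This function is superharmonic in $B$ and harmonic in $B\setminus\overline B_\rho$. By (4.4) and Fubini's theorem, $\int f\le|B_\rho|E\sigma_*\le Cs^d/h$. By (2.4), $f\ge c/h$ on $B_{\rho/2}$.

Put $x_0=10se_1$ and $x_1=2\rho e_1$. By (HI) and chaining, $f\le Cf(x_0)$ on $\overline B(x_0,6s)\cup\{x_1\}$. Apply Lemma 2(a) at $x_0$. For small $\kappa$ its first term can be absorbed, so
$$f(x_1)\le Cf(x_0)\le\frac Ch\,g(s)\int f\le C\frac{s^dg(s)}{h^2}.$$
On the other hand, Lemma 1(a) at scale $\rho$ and Lemma 1(b) at scale $s$ give
$$f(x_1)\ge c\frac{s^dg(s/2)}{h^2},\qquad f(x_1)\ge\frac{ce^{-C/\kappa}}h.$$
Therefore
$$g(s/2)\le Cg(s),\qquad s^dg(s)\ge ce^{-C/\kappa}h.\tag{4.5}$$
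The second inequality gives (H2) for large $N$. This step used only $s<r_0$ and the smallness of $\kappa(s)$, so it also applies at the scales $2s$, $4s$ and $8s$. Thus $g(s)\le C_2g(8s)$.

**Step 2: (H1).** Let $R\ge10s$ and $f=P_{B_{8s}}1_{B(Re_1,s)}$. By the Ikeda–Watanabe formula and (4.4),
$$\sup_{B_{8s}}f\le Cs^dg(R-9s)/h.$$
Also $T_sf(0)\le CK(s)\sup_{B_{8s}}f+Cs^dg(R-3s)$. Lemmas 2(a) and 1(a) give
$$f(0)\le\frac{Cs^d}h\big(g(R-3s)+\kappa\,g(R-9s)\big),\qquad f(6se_1)\ge\frac{cs^d}h\,g(R-4s).$$
By (HI), $f(6se_1)\le Cf(0)$. Set $\gamma_n=g(ns)$ and take $R=(n+4)s$. We obtain
$$\gamma_n\le C_3(\gamma_{n+1}+\kappa\gamma_{n-5}),\qquad n\ge6.$$

Let $C_4=\max(1,C_2,2C_3)$, and assume $C_3C_4^5\kappa\le1/2$. We claim that $\gamma_n\le C_4\gamma_{n+1}$ for all $n\ge1$. For $n\le7$ this follows from Step 1. If it holds for all indices below $n$, then $\gamma_{n-5}\le C_4^5\gamma_n$. Hence $\gamma_n\le C_3\gamma_{n+1}+\gamma_n/2$, which proves the claim.

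For $R\ge s$ and $n=\lfloor R/s\rfloor$, we conclude that
$$g(R)\le\gamma_n\le C_4^2\gamma_{n+2}\le C_4^2g(R+s).$$
So (H) holds for large $N$ at all scales $s<r_0/8$. If $r_0=1$, then $\kappa$ is bounded below on $[1/8,1]$, and enlarging $N$ makes (H) vacuous there. ∎

## 5. From the Harnack inequality to the gradient estimate

### 5.1 Reduction to a resolvent bound

Let $4Ms<r_0$. Let $f\ge0$ be bounded and harmonic in $B(x,4Ms)$, and put $S=\sup_{B(x,4Ms)}f$. Let $0\le\varphi\le1$ be $1/s$-Lipschitz, equal to $1$ on $B(x,(M+1)s)$ and to $0$ outside $B(x,2Ms)$. Define
$$F=\varphi\,J_sf,\qquad q=h(s/10),\qquad v=U_qF.$$
Note that $h(s)\le q\le100h(s)$. By Lemma 1(c),
$$T_sf\le Ch(s)S\ \text{ on }B(x,3Ms),\qquad \|F\|_\infty\le Ch(s)S.\tag{5.1}$$

**Proposition 5.** Suppose that, for all such $x$, $s$ and $f$,
$$\operatorname{Lip}(v)\le CS/s.\tag{5.2}$$
Then (HI) implies (GE).

*Proof.* **Lipschitz bound.** Write $\Delta_eu=(u(\cdot+e)-u)/|e|$. The function $w=f-v$ satisfies $-Lw=qv-F$ in $B(x,4Ms)$. On $B(x,(M+1)s)$ we have $F=J_sf$, and hence
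$$(qv-F)+J_sw=qv-J_sv.$$
The right side has Lipschitz constant at most $Ch(s)S/s$.

For $0<|e|\le s$, apply Lemma 2(b) to $\Delta_ew$. We have $|\Delta_ew-\Delta_ef|\le CS/s$. Moving $\Delta_e$ onto $\omega$ gives $|\int\omega(y)\Delta_ef(x+y)\,dy|\le CS/s$. Therefore
$$|\Delta_ef(x)|\le\theta\sup_{B(x,2Ms)}|\Delta_ef|+CS/s.\tag{5.3}$$

Now let $f\ge0$ be bounded and harmonic in $B(x_0,2r)$, where $r<r_0$, and let $0<|e|<r$. Replace $S$ by $\sup_{B(x_0,2r)}f$. Then (5.3) holds for every $x\in B(x_0,r)$ with $s=\delta(x)/(4M)$, since it is trivial when $|e|>s$. Lemma 3 gives
$$|\Delta_ef(x_0)|\le Cr^{-1}\sup_{B(x_0,2r)}f.$$
Combining this with (HI), we get
$$\operatorname{Lip}_{B(x,r)}f\le Cf(x)/r\tag{5.4}$$
for all bounded $f\ge0$ harmonic in $B=B(x,6r)$, where $6r<r_0$.

**Differentiability.** Let $f\ge0$ be bounded and harmonic near $\overline B$. Its mollifications $f_\epsilon$ are harmonic near $\overline B$ for small $\epsilon$, by translation invariance. Put $u=f-f_\epsilon$. Then $u=P_Bu_+-P_Bu_-$, so (5.4) gives
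$$\operatorname{Lip}_{B(x,r)}u\le Cr^{-1}P_B|u|(x).$$
By (5.4), $f$ is continuous near $\overline B$. Thus $u\to0$ boundedly, everywhere on $\overline B$ and almost everywhere elsewhere. The exit law is absolutely continuous off $\overline B$, so $P_B|u|(x)\to0$. Hence $\nabla f_\epsilon$ converges uniformly on $B(x,r)$, and $f\in C^1(B(x,r))$.

**Unbounded functions.** Take a ball $B'$ with $B\Subset B'\Subset D$, and put $f_n=P_{B'}(f\wedge n)$. Then $f_n\uparrow f$. Applying (5.4) to $f_m-f_n\ge0$ shows that $\nabla f_n$ converges uniformly on $B(x,r)$. So $f$ is $C^1$ there and satisfies (5.4). This gives (GE). ∎

### 5.2 Proof of Theorem 3(a)

Condition (R$_\beta$) and the product rule give
$$|\nu_s(z)-\nu_s(z')|\le C(|z-z'|/s)^\beta g_s(z)\qquad(|z-z'|\le s).$$
For $|z|<3s$ the left side vanishes. With (5.1), it follows that
$$|F(y)-F(y')|\le Ch(s)S\,(|y-y'|/s)^\beta\qquad(y,y'\in\mathbb R^d).\tag{5.5}$$
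If $\beta=1$, then $\operatorname{Lip}(v)\le\operatorname{Lip}(F)/q\le CS/s$. By Proposition 5 and Theorem 2, the conditions (GE), (HI) and (H) are then equivalent.

Suppose that $\nu=g(|\cdot|)$, with $g$ absolutely continuous and $-g'(t)/t$ nonincreasing. Let $R\ge3s$ and $|t-R|\le s$. For $t'\in[R-2s,R-s]$ we have $|g'(t)|\le(t/t')|g'(t')|\le4|g'(t')|$. Averaging over $t'$ gives $|g'(t)|\le4g(R-2s)/s$, which implies (R$_1$). For a subordinate Brownian motion, $g$ is a mixture of the functions $e^{-ut^2}$, so $-g'(t)/t$ is nonincreasing. ∎

### 5.3 Proof of Theorem 1(a)

We have $h(r/\lambda)\le\lambda^2K(r)+h(r)$. Choose $\lambda$ with $c\lambda^\alpha\ge2$ in (L$_\alpha$). Then $\kappa\ge\lambda^{-2}$ on $(0,r_0)$. So (H) holds vacuously, and (HI) follows from Theorem 2. It remains to check (5.2).

The process $X$ has an independent isotropic unimodal summand with exponent $\psi_0$. By (2.1) and (L$_\alpha$),
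$$\psi_0(\xi)\ge c(s|\xi|)^\alpha h(s)\qquad(|\xi|\ge1/s).$$
The density $p_t$ of this summand is therefore smooth. It is radial and nonincreasing, so Fourier inversion for its first marginal gives
$$\|\partial_1p_t\|_1=2\int_{\mathbb R^{d-1}}p_t(0,y')\,dy'=\frac1\pi\int_{\mathbb R}e^{-t\psi_0(\xi e_1)}\,d\xi\le\frac C{\rho_t},\qquad \rho_t:=\frac s{1+(th(s))^{-1/\alpha}}.$$
Consequently, for bounded $H$,
$$\|\nabla e^{tL}H\|_\infty\le C\rho_t^{-1}\|H\|_\infty,\qquad \|\nabla^2e^{tL}H\|_\infty\le C\rho_t^{-2}\|H\|_\infty.\tag{5.6}$$
The second bound follows from the first by the semigroup property.

Write $F$ as its mollification at scale $\rho_t$ plus a remainder. By (5.5), the mollification has Lipschitz constant at most $Ch(s)Ss^{-\beta}\rho_t^{\beta-1}$, and the remainder is bounded by $Ch(s)Ss^{-\beta}\rho_t^\beta$. Applying (5.6) to the remainder gives
$$\operatorname{Lip}(e^{tL}F)\le Ch(s)Ss^{-\beta}\rho_t^{\beta-1}.$$
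Hence
$$\operatorname{Lip}(v)\le\frac{CS}s\int_0^\infty e^{-u}(1+u^{-1/\alpha})^{1-\beta}\,du.$$
The integral is finite because $1-\beta<\alpha$. Proposition 5 completes the proof. ∎

### 5.4 Proof of Theorem 1(b)

**The drift.** Let $r_0=1$ and $r<1$. By (L$_\alpha$) with $\alpha>1$,
$$\int_{r\le|z|<1}|z|\nu(z)\,dz\le\Lambda\sum_{j\ge0:\,2^jr<1}2^{j+1}r\,h(2^jr)\le Crh(r),\qquad rh(r)\ge ch(1).$$
Also $h(r)\le CK(r)$, by the argument at the start of Section 5.3, which did not use (A2). So (A2) holds with a constant depending additionally on $|b|/h(1)$. Part (a) with $\beta=0$ gives (GE).

**The Hölder bound.** By the approximations in Proposition 5, we may assume that $f\in C_b^\infty(\mathbb R^d)$ and that $f$ is harmonic in $B(x,28s)$. Then $Lf=0$ there. By (GE),
$$f+s|\nabla f|\le Cf(x)\qquad\text{on }B(x,13s).$$
Take $\chi\in C_c^\infty(B(x,2s))$ equal to $1$ on $B(x,s)$, with $|\nabla^j\chi|\le Cs^{-j}$ for $j\le2$. The generator of $X'$ is $L'=L-J_s+\ell$, and
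$$L'(\chi f)=\chi(\ell f-J_sf)+fL'\chi+2\nabla\chi\cdot A\nabla f+\int\big(\chi(\cdot+z)-\chi\big)\big(f(\cdot+z)-f\big)(\nu-\nu_s)(z)\,dz.$$
By Lemma 1(c), the first term is bounded by $Ch(s)f(x)$. The other terms involve $f$ only on $B(x,13s)$ and are bounded by $CK(s)f(x)$. Hence $H=(h(s)-L)(\chi f)$ satisfies $\|H\|_\infty\le Ch(s)f(x)$, and $\chi f=U_{h(s)}H$.

Interpolating in (5.6) gives $[\nabla e^{tL}H]_{C^\gamma}\le C\rho_t^{-1-\gamma}\|H\|_\infty$. Therefore
$$[\nabla(\chi f)]_{C^\gamma}\le\frac{Cf(x)}{s^{1+\gamma}}\int_0^\infty e^{-u}(1+u^{-1/\alpha})^{1+\gamma}\,du.$$
This is finite because $1+\gamma<\alpha$. ∎

## 6. Isotropic unimodal processes

In this section $X$ is isotropic unimodal and $h(0+)=\infty$, so $X_t$ has a density for $t>0$. Let $\pi_r$ be the density of $X$, started at $0$, at an independent exponential time of rate $h(r)$. Thus $h(r)U_{h(r)}H=\pi_r*H$. We take the radial, nonincreasing, lower semicontinuous version of $\pi_r$. Then
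$$k_r(t)=\int_{\mathbb R^{d-1}}\pi_r(t,y')\,dy',$$
with $k_r=\pi_r$ if $d=1$. In particular, $k_r$ is lower semicontinuous.

Put $\pi_r^\circ=\pi_r-\pi_r^{[r/2]}$, which vanishes outside $B_{r/2}$, and define
$$\Sigma_r(z,t)=\int_{\partial B(z,t)}\pi_r^\circ\,d\mathcal H^{d-1}.$$

**Lemma 6.** For $R=|z|\ge6r$ and $t>0$,
$$\Sigma_r(z,t)\le Ck_r(t-R)1_{|t-R|<r},\qquad k_r(t-R)\le C\Sigma_r(z,t)+C/r.$$

*Proof.* The function $\pi_r^\circ$ is a mixture of indicators of open balls $B_\rho$ with $\rho\le r/2$. For a unit vector $\vartheta$,
$$|z-t\vartheta|^2=(t-R)^2+Rt\,|\vartheta-z/R|^2.$$
If $|t-R|\ge\rho$, both $B_\rho\cap\partial B(z,t)$ and $B_\rho\cap\{y_1=t-R\}$ are empty. Otherwise $t\asymp R$, and both sets have $\mathcal H^{d-1}$-measure comparable to $(\rho^2-(t-R)^2)^{(d-1)/2}$. So $\Sigma_r(z,t)$ is comparable to the marginal of $\pi_r^\circ$ at $t-R$. By (2.2), the marginal of $\pi_r^{[r/2]}$ is at most $C/r$. ∎

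### 6.1 Theorem 3(b): sufficiency

By Theorem 2 and Proposition 5, it suffices to derive (5.2) from (W). Use the notation of Section 5.1 and put $r=s/10$, so that $qv=\pi_r*F$. By (2.2) and (5.1),
$$\operatorname{Lip}(\pi_r^{[r/2]}*F)\le Ch(s)S/s.$$

Let $|e|\le r$ and $|z|\ge3s$. We have $g(|z-y|)=\int1_{B(z,t)}(y)\,\mu(dt)$. The symmetric difference of $B(z,t)$ and $B(z-e,t)$ is swept out by the spheres $\partial B(z-ue,t)$, $0\le u\le1$. The area formula, Lemma 6 and (W) give
$$\int\pi_r^\circ(y)\big|g(|z-y-e|)-g(|z-y|)\big|\,dy\le|e|\int_0^1\!\!\int\Sigma_r(z-ue,t)\,\mu(dt)\,du\le C\frac{|e|}r\,g(|z|-6r).$$
The cutoff in $\nu_s$ is $1/s$-Lipschitz. Hence
$$\int\pi_r^\circ(y)\,|\nu_s(z-y-e)-\nu_s(z-y)|\,dy\le C\frac{|e|}s\,g_s(z).$$
This also holds for $|z|<3s$, where the left side vanishes.

Multiply by $f(x'+z)$ and integrate in $z$. Using the product rule for $F=\varphi J_sf$ and (5.1), we get
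$$|\Delta_e(\pi_r^\circ*F)(x')|\le Cs^{-1}\big(T_sf(x')+h(s)S\big)\le Ch(s)S/s,\qquad x'\in B(x,3Ms).$$
For other $x'$ the left side is zero. This proves (5.2). ∎

### 6.2 Theorem 3(b): necessity

Assume (GE). Then (H) holds by Theorem 2. To prove (W), fix $r<r_0$ and $R\ge6r$, and put
$$z=Re_1,\qquad m=g(R-5r),\qquad h=h(r),\qquad B=B_{4r},$$
$$F(y)=g(|z-y|)1_B(y),\qquad w=G_BF.$$
By (2.1), $0\le w\le Cm/h$.

**Step 1: $w$ is Lipschitz.** For $\epsilon<r$, the function $|B_\epsilon|^{-1}P_B1_{B(z,\epsilon)}$ is nonnegative and harmonic in $B$. By the Ikeda–Watanabe formula it equals $G_BF_\epsilon$ in $B$, where $F_\epsilon(y)$ is the average of $g(|\cdot-y|)$ over $B(z,\epsilon)$. On $B$ we have $F_\epsilon\le m$, and $F_\epsilon\to F$ almost everywhere. Since $X_t$ has a density, $G_BF_\epsilon\to w$ pointwise. Thus (GE) gives
$$\operatorname{Lip}_{B_{3r}}w\le\frac{Cm}{rh}.\tag{6.1}$$

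**Step 2: differencing the equation.** Let $e=\eta e_1$ with $0<\eta<r/2$. Since $-L\Delta_ew=\Delta_eF$ in $B_{3r}$,
$$G_{B_r}(\Delta_eF)(0)=\Delta_ew(0)-P_{B_r}(\Delta_ew)(0).$$
Take a $C/r$-Lipschitz cutoff $0\le\chi\le1$, equal to $1$ on $B_{2r}$ and to $0$ outside $B_{5r/2}$. By (6.1), $|\chi\Delta_ew|\le Cm/(rh)$. The remaining part is
$$P_{B_r}\big((1-\chi)\Delta_ew\big)(0)=E^0\!\int_0^{\tau_{B_r}}\!\!\int(1-\chi(y))\,g^{[r]}(y-X_t)\,\Delta_ew(y)\,dy\,dt.$$
Move $\Delta_e$ onto the kernel. By (2.2), the inner integral is at most $C\|w\|_\infty h/r\le Cm/r$ in absolute value. Using (2.1), we conclude that
$$G_{B_r}(\Delta_eF)(0)\le\frac{Cm}{rh}.\tag{6.2}$$

**Step 3: positivity.** For $y\in B_r$ we have $|z-y-e|\le|z-y|-\eta/2$, because $R\ge6r$. Hence
$$\Delta_eF(y)\ge\eta^{-1}\mu\big((|z-y|-\eta/2,\,|z-y|]\big)\ge0.\tag{6.3}$$
Let $H=1_{B_{r/2}}\Delta_eF\ge0$. Comparing the integrals of $F$ over two translated balls gives $\int H\le Cmr^{d-1}$. By the strong Markov property at $\tau_{B_r}$, (6.2), and the bound $\pi_r(r/2)\le Cr^{-d}$,
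$$\int\pi_rH=hU_hH(0)\le hG_{B_r}H(0)+\pi_r(r/2)\int H\le\frac{Cm}r.$$
By (6.3) and polar coordinates centred at $z$, this implies
$$\int\frac1\eta\int_t^{t+\eta/2}\Sigma_r(z,t')\,dt'\,\mu(dt)\le\frac{Cm}r.$$
Since $\mu((R-r,R+r))\le m$, Lemma 6 gives
$$\int_{|t-R|<r}\frac2\eta\int_t^{t+\eta/2}k_r(t'-R)\,dt'\,\mu(dt)\le\frac{Cm}r.$$
Let $\eta\to0$. Fatou's lemma and the lower semicontinuity of $k_r$ give (W). ∎

### 6.3 Proof of Theorem 1(c)

Here constants may depend on the process.

**1.** Sufficiency is Theorem 1(b). Conversely, suppose that (GE) holds and $\mu(\{R\})>0$. Then (W) gives $k_r(0)\le C/r$ for small $r$. Since $\widehat k_r\ge0$, Gaussian smoothing and monotone convergence give $\int\widehat k_r\le2\pi k_r(0)$. By (2.1), $\widehat k_r(\xi)\ge ch(r)/h(1/\xi)$ for $\xi\ge1/r$. Thus, for small $r$,
$$I(r):=\int_0^r\frac{d\rho}{\rho^2h(\rho)}\le\frac{C_0}{rh(r)}=C_0\,rI'(r).$$
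Integrating this differential inequality gives $I(r/\lambda)\le\lambda^{-1/C_0}I(r)$. Also $I(r)\ge1/(rh(r))$, because $\rho^2h(\rho)$ is nondecreasing. Therefore
$$h(r/\lambda)\ge C_0^{-1}\lambda^{1+1/C_0}h(r)$$
for small $r$ and all $\lambda\ge1$. This extends to all $r<1$ with a different constant.

**2.** Sufficiency is again Theorem 1(b). Suppose (L$_\alpha$) fails for every $\alpha>1$. Then $g\not\equiv0$, so we can pick $R$ with $g(R)>0$. The profile $g\,(1+1_{(0,R)})$ is nonincreasing, discontinuous, and lies between $g$ and $2g$. By part 1, the corresponding isotropic unimodal process violates (GE).

**3.** For $\beta=0$, take $g(t)=t^{-d-\alpha}1_{t<1}$ and use part 1. For $0<\beta<1$, take $a=0$ and
$$g(t)=t^{-d-\alpha}\big(2-\min\{1,(t-1)_+^\beta\}\big).$$
Then $h(r)\asymp r^{-\alpha}$, condition (R$_\beta$) holds, and $\mu(dt)\ge c(t-1)^{\beta-1}dt$ on $(1,2)$.

Suppose (GE) holds. Then (W) with $R=1$ and $r=1/6$ gives $\int_0^rk_r(t)t^{\beta-1}dt<\infty$. Hence $\rho^{\beta-1}\int_0^\rho k_r\to0$ as $\rho\to0$. But by (2.4), the exponential time of rate $h(r)$ occurs before $\tau_{B_\rho}$ with probability at least $ch(r)/h(\rho)$. So $\int_0^\rho k_r\ge c\rho^\alpha$ for $\rho\le r$. This forces $\alpha+\beta>1$. ∎
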